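\documentclass[12pt]{book}
\usepackage{amsmath,amssymb}
\newcommand{\PA}{\mathit{PA}}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\claimhead}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sloppy
\raggedbottom

\chapter*{THE BERRY PARADOX WITH A UNIVERSAL CONSTANT}
\markright{The Berry Paradox with a Universal Constant}

{\it
Chaitin showed that a formal axiomatic system cannot prove that a
specific object is much more complex than the system is.  This is the
first case of a stronger theorem.  There is one constant $c$, the same
for all sound systems, such that no system can prove that two specific
objects differ in complexity by $c$ bits, unless one of them is simpler
than the system.  Nor can it exclude any $c+1$ consecutive values for
the complexity of an object between its own complexity and the true
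value.  These bounds are sharp up to a constant.  For programs that are
given an input, the best bound valid for all but finitely many inputs is
also found.  It grows more slowly than the inverse of the Busy Beaver
function.
}

\bigskip

Chaitin's lecture ``The Berry paradox'' begins with a telephone call.
He had a new proof of incompleteness, and G\"odel told him that the
choice of paradox made no difference.  The rest of the lecture is his
reply: Berry's paradox, unlike the liar, attaches a number to a formal
system, a number of bits past which it can certify nothing.

That number depends on the system.  Add axioms and it can go up.  So one
might suppose that a strong enough system could at least compare
complicated objects, and tell us that this one needs a million more bits
than that one.  Berry's argument does not rule this out.  I am going to
rule it out, with a constant that does not depend on the system at all.

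Let us first agree on terms.  Strings, natural numbers and other finite
objects are identified, and logarithms are base two.  Fix an optimal
universal computer $U$ with self-delimiting programs.  The complexity
$H(x|y)$ is the size of the smallest program that turns the input $y$
into $x$, and $H(x)$ is the same thing with empty input.  If we try only
programs of at most $s$ bits for $s$ steps, we get a computable upper
bound $H_s(x)$, possibly infinite, which decreases to $H(x)$.

I need two standard facts (see the book by Shen, Uspensky and
Vereshchagin).  The first is that the sum of $2^{-|p|}$ over halting
programs is at most 1, and so $\sum_x 2^{-H(x)}\le 1$.  The second is
the {\it coding theorem.}  Suppose that numbers $Q_t(x|y)\ge0$ can be
computably approximated from below, uniformly in $t\ge1$, $x$ and $y$,
and that $\sum_x Q_t(x|y)\le 1$ for all $t$ and $y$.  Then
\begin{equation}\tag{1}
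   H(x|y)\le -\log Q_t(x|y)+2\log t+O(1).
\end{equation}
The parameter is handled by applying the usual theorem to
$\sum_t Q_t/2t^2$.  Further parameters are paid for in the same way, and
everything remains true relative to an oracle.

A {\it system\/} $T$ is a computably enumerable theory containing Peano
arithmetic, $\PA$.  It is {\it sound\/} if its arithmetical theorems are
true.  Statements about $U$ are formalized in the usual way, with
specific objects written as numerals.  If $U$ halts on $p$, read the
output as an algorithm that lists sentences, and call the set of those
sentences $T_p$.  The complexity $H(T)$ is the size of the smallest $p$
with $T_p=T$.  (Chaitin also considers programs that read their bits
during an unending computation.  That measure can be smaller by a
logarithmic term; my statements are for the one just defined.)

Chaitin's theorem comes from the phrase
\[
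\begin{array}{l}
   \mbox{``the first string that $T$ proves to have} \\
   \mbox{no program of $n$ bits or fewer''.}
\end{array}
\]
The lecture turns this into a program of about $\log n+c_T$ bits.  In
its sharp form the conclusion is that a sound $T$ can prove $H(x)>n$
only if $n\le H(T)+O(1)$.  For comparisons, the same argument shows that
$T$ can prove $H(x)\ge H(y)+d$ only if $d\le H(T)+O(1)$.

Much has been added since.  Raatikainen showed that the threshold can be
manipulated by changing the computer.  Kritchman and Raz obtained
G\"odel's second theorem from the argument.  Bienvenu, Romashchenko,
Shen, Taveneaux and Vermeeren worked out what complexity bounds can do
when taken as axioms, and Epstein showed that a system that knows many
exact complexities must hold information about the halting problem.  In
all of this the limit on provable lower bounds remains Chaitin's.  The
closest result I know with a universal constant is due to Beigel and
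eight coauthors.  An algorithm that lists candidates for the plain
complexity of an $n$-bit string needs $n/a$ candidates in the worst
case, where $a$ depends only on the computer.  That concerns the worst
string of each length.  What follows concerns every string.

Chaitin's theorem says that $T$ cannot exclude the whole range of
values from 0 to $n$.  Could it exclude just a few values near $n$?
Try the phrase
\[
\begin{array}{l}
   \mbox{``the first string that $T$ proves} \\
   \mbox{not to have complexity about $n$''.}
\end{array}
\]
There is no paradox here.  The phrase is short, so the string it names
has complexity far below $n$, and $T$ was right.  We need instead
\[
\begin{array}{l}
   \mbox{``the first string that $T$ proves} \\
   \mbox{not to have complexity about $n$,} \\
   \mbox{and that never turns out to be much simpler''.}
\end{array}
\]
This is not a program, because ``never'' cannot be checked.  But we can
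guess, and guess again whenever a short program turns up.  Each wrong
guess uses up a short program, and those are scarce.  The difficulty is
that to get a universal constant we must play against all systems at
once, and one short program could spoil a great many of our guesses.  So
we shall limit the amount staked on any one string.  When a string
reaches the limit, our own stake has made it simple, and we can afford
to ignore it.

Here is what comes out.  For a finite set $X$ of strings, let
$W(X;u,v)$ be the sentence
\[
   \mbox{``$u\le H(x)\le v$ for every $x$ in $X$''.}
\]

\claimhead{Theorem 1.} {\it For each $k\ge1$ there is an integer
$c_k=\log k+O(\log\log(k+3))$, depending only on $k$ and $U$, with the
following property.  Let $T$ be sound, let $X$ be a nonempty set of at
most $k$ strings, and let $0\le a\le b$ be integers with
\[
   a\le\min_{x\in X}H(x),\qquad b\ge H(T).
\]
Then $T$ does not refute $W(X;\,a-c_k,\,b+c_k)$.}
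\medskip

Take $a=b$, for instance.  However different the true complexities of
the strings may be, if all are at least $a$, and $a\ge H(T)$, then it is
consistent with $T$ that all of them are within $c_k$ of $a$.

Why is this so?  Round $k$ up to a power of two, $k=2^j$, and take an
integer parameter $t\ge1$, which will become $c_k$.  I shall describe an
algorithm that deposits weight on strings.  The weight $w(x)$ starts
at~0 and only increases.

\claimhead{The algorithm.}
A {\it player\/} is a pair $(p,b)$, where $U$ halts on $p$ and
$b\ge|p|$.  A {\it target\/} for this player is a pair $(X,a)$, with
$1\le|X|\le k$ and $0\le a\le b$, such that the negation of
$W(X;a-t,b+t)$ belongs to $T_p$.  The players, and the targets of each
player, can be enumerated.  A target $(X,a)$ is {\it open\/} as long as
\[
   w(x)<2^{t-a}\quad\mbox{for every $x\in X$.}
\]
Each player has at most one {\it bet\/} running at a time.  At stage $s$
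we visit one player $(p,b)$, in such a way that every player is visited
infinitely often, and we do two things.

\begin{itemize}
\item If the player has a bet running on $(X,a)$, and $H_s(x)<a-t$ for
some $x\in X$, the bet is {\it lost.}  It stops running, and we
{\it blame\/} it on one such $x$.

\item If the player now has no bet running, and one of its targets
$(X,a)$ enumerated within $s$ steps is open, it bets on the first such
target.  The {\it stake\/} is $2^{-b}$, and this amount is added to
$w(x)$ for every $x\in X$.  Weight is never taken back.
\end{itemize}

\claimhead{The stakes add up to at most 3.}
Each player makes at most one bet that is never lost.  These bets have
total stake at most
\[
   \sum_{p\ \rm halts}\ \sum_{b\ge|p|}2^{-b}
   =2\sum_{p\ \rm halts}2^{-|p|}\le2 .
\]
Now fix $x$, and take any finite nonempty collection of bets blamed on
$x$, by any players.  Let the last of them to be placed have target
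$(X,a)$ and stake $2^{-b}$.  That target was open, and $a\le b$.  So just
after this bet was placed,
\[
   w(x)<2^{t-a}+2^{-b}\le2^{t-a+1}.
\]
At that moment $w(x)$ included the stakes of the whole collection.  On
the other hand this bet was eventually blamed on $x$, so
$H(x)\le a-t-1$, that is, $2^{t-a+1}\le2^{-H(x)}$.  Hence all the bets
blamed on $x$ have total stake at most $2^{-H(x)}$.  Summing over $x$,
the lost bets have total stake at most 1.

\claimhead{The choice of $t$.}
From now on $w$ denotes the limiting weight.  Each stake goes to at most
$k$ strings, so $\sum_x w(x)\le3k$.  The algorithm is uniform in $j$ and
$t$, so the coding theorem, applied to $w/3k$, gives
\[
   H(x)\le-\log w(x)+j+2\log(j+1)+2\log t+c_0
\]
with an absolute constant $c_0$.  Choose $t=j+O(\log(j+2))$ such that
$t>j+2\log(j+1)+2\log t+c_0$, and put $c_k=t$.  Then
\begin{equation}\tag{2}
   H(x)<t-\log w(x)\qquad\mbox{whenever $w(x)>0$.}
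\end{equation}
No particular system has been mentioned so far.

\claimhead{The contradiction.}
Suppose that $T$, $X$, $a$, $b$ are as in the theorem, and that $T$
refutes $W(X;a-t,b+t)$.  Let $p$ be a smallest program for $T$.  Then
$(p,b)$ is a player and $(X,a)$ is one of its targets.

This target stays open forever.  For if $w(x)\ge2^{t-a}$ with $x\in X$,
then (2) gives $H(x)<a$, contrary to hypothesis.

Next, this player loses every bet it makes.  Suppose that a bet on
$(X',a')$ is never lost.  Then every $x\in X'$ has $H(x)\ge a'-t$.  It
also has $w(x)\ge2^{-b}$, and so $H(x)<b+t$ by (2).  Thus
$W(X';a'-t,b+t)$ is true.  But $T$ refutes it, and $T$ is sound.

So the player always loses, and from some stage on it always has an open
target to bet on.  It therefore makes infinitely many bets, each with
stake $2^{-b}$.  But the stakes add up to at most 3.  This proves
Theorem~1. \done

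Now let $c=2\max(c_1,c_2)+1$.  This is the universal constant of the
title.

\claimhead{Corollary 1.} {\it Suppose that a sound $T$ proves that
$H(x)$ is not in the interval $[u,v]$, where $u\ge0$, $v\ge u+c$ and
$v\ge H(T)+c$.  Then $H(x)<u$.}
\medskip

Indeed, put $a=u+c_1$ and $b=v-c_1$.  Then $a\le b$ and $b\ge H(T)$, so
Theorem~1 forces $H(x)<a\le v$.  Since $H(x)$ really is outside $[u,v]$,
it is below $u$. \done

With $u=0$ the conclusion is impossible, and we have Chaitin's theorem
in its sharp form.  But much more is excluded.  Whenever
$H(T)\le u\le H(x)$, one of the values $u,u+1,\ldots,u+c$ is consistent
with $T$ as the value of $H(x)$.

\claimhead{Corollary 2.} {\it Suppose that a sound $T$ proves
$|H(x)-H(y)|\ge d$, where $d\ge c$.  Then
\[
   \min\{H(x),H(y)\}+d<H(T)+c .
\]
In particular, $x$ or $y$ has complexity less than $H(T)$.}
\medskip

Put $a=\min\{H(x),H(y)\}$ and $b=a+d-c$, so that $a\le b$.  The ends of
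the interval $[a-c_2,b+c_2]$ are less than $d$ apart.  So $T$ refutes
$W(\{x,y\};a-c_2,b+c_2)$, and Theorem~1 forces $b<H(T)$. \done

Compare this with the old bound $d\le H(T)+O(1)$.  The system has to pay
for the gap and also for the simpler of the two objects.  Apart from
fewer than $2^{H(T)}$ strings $y$, it cannot exhibit any $x$ that is
provably $c$ bits more complex than $y$.  Yet for each $y$, all but
finitely many $x$ are.

There is a version with no logic in it.

\claimhead{Corollary 3.} {\it No partial computable function $f$ with
infinite domain satisfies $H(f(y))\ge H(y)+c$ throughout its domain.  No
infinite computably enumerable set consists only of strings $x$ with
$H(x)\ge H(|x|)+c$.}
\medskip

Otherwise add all these true inequalities to $\PA$ as axioms.  The
result is a sound system $T$.  By Corollary~2, infinitely many strings
$y$, or infinitely many lengths $|x|$, would have complexity less than
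$H(T)$. \done

Can any of this be improved?  In the two bounds involving $H(T)$, only
the constant can.  Given a large $N$, let $q$ be the slowest halting
program of at most $N$ bits, and let $\tau$ be its running time.  Add to
$\PA$ the true axiom
\[
   \mbox{``no program of at most $N$ bits halts after step $\tau$''.}
\]
This system is specified by $q$ followed by a self-delimiting code for
$N-|q|$, so its complexity is at most $N+O(1)$.  It proves the value of
$H(x)$ when that is at most $N$, and it proves $H(x)>N$ otherwise.  So
it proves {\it every\/} true statement $H(x)\notin[u,v]$ with $v\le N$,
and {\it every\/} true statement $|H(x)-H(y)|\ge d$ with
$\min\{H(x),H(y)\}+d\le N$.

The leading term of $c_k$ is also right.  By counting programs, $\PA$
refutes $W(X;0,n)$ whenever $|X|\ge2^{n+1}$.  Taking $a=0$ and
$b=H(\PA)$ in Theorem~1, we see that $c_k\ge\log k-O(1)$.

\bigskip

There is a second way to say that $x$ goes beyond $y$: give the program
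$y$ for free, and bound $H(x|y)$ from below.  The further results in
Chaitin's lecture also make sense with an input.  A program is
{\it elegant for $y$} if it halts on $y$ and no smaller program gives the
same output on $y$.  And each input has its halting probability
\[
   \Omega_y=\sum_{q\ {\rm halts\ on}\ y}2^{-|q|}.
\]
Write $\Omega_{y,s}$ for the part of this sum that comes from programs
of at most $s$ bits halting within $s$ steps.  I use the nonterminating
binary expansion.  The $i$th bit of $\Omega_y$ is then the eventual
parity of $\lceil2^i\Omega_{y,s}\rceil-1$, and this is how it is
expressed in arithmetic.

Here, then, are three things that a system might do at the input $y$:

\begin{itemize}
\item[1)] prove $H(x|y)\ge n$ for some specific $x$;
\item[2)] prove that some specific $n$-bit program is elegant for $y$;
\item[3)] determine $n$ bits of $\Omega_y$, in any positions.
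\end{itemize}

Let the {\it reach\/} $R_T(y)$ be the supremum of the $n$ for which $T$
does at least one of them.  Chaitin's arguments, carried out with $y$ on
the input tape, give $R_T(y)\le H(T|y)+O(1)$.  Bienvenu, Muchnik, Shen
and Vereshchagin showed that $\limsup_y H(z|y)=H'(z)+O(1)$, where $H'$
is complexity with an oracle for the halting problem.  So for large $y$
the known bound is $H'(T)+O(1)$, which for an $N$-bit system can be
about $N$.

Is there a universal constant here too?  Not quite.  Put
\[
   \beta(N)=-\log\sum_{m\ge N}2^{-H'(m)}.
\]
Without the oracle, this is the inverse of one of the Busy Beaver
functions studied by G\'acs and by Andreev.  It is nondecreasing and
tends to infinity, but very slowly.  Let $g$ be any unbounded
nondecreasing function from positive integers to positive integers that
is computable with the oracle.  The least $m$ with $g(m)>g(N)$ exceeds
$N$, and the oracle finds it from $g(N)$.  Therefore
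\begin{equation}\tag{3}
   \beta(N)\le2\log g(N)+O_g(1).
\end{equation}

\claimhead{Theorem 2.} {\it There is a constant $C$, depending only on
$U$, such that the following hold.

{\rm(a)} For every $N$ and all but finitely many $y$, every sound $T$
with $H(T)\le N$ has $R_T(y)\le\beta(N)+C$.

{\rm(b)} For every large $N$ there is a sound $T$ with $H(T)\le N$ that
does both\/ {\rm(1)} and\/ {\rm(2)} in the list above at infinitely many
$y$, with $n\ge\beta(N)-C$.  There is also one that determines the first
$n$ bits of $\Omega_y$ at infinitely many $y$, with
$n\ge\beta(N)-2\log\beta(N)-C$.}
\medskip

So to certify $n$ bits at one input takes about $n$ bits of axioms.  To
certify $n$ bits at infinitely many inputs, even inputs of your own
choosing, takes a number of bits that by (3) outgrows the Busy Beaver
function, and every other function computable from the halting problem.

\claimhead{Reducing the three tasks to one.}
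A {\it claim\/} is a triple $(y,z,n)$.  It is {\it true\/} if
$H(z|y)\ge n$.  There is a constant $e$ such that we can turn the
sentences of $T_p$ into claims as follows, and get only true claims when
$T_p$ is sound.

From $H(x|y)\ge n$ make the claim $(y,x,n)$.  From ``$q$ is elegant for
$y$'' make the claim $(y,q,|q|-e)$.  This is true because the output of
$q$ has complexity $|q|$ given $y$, and can be computed from $q$ and
$y$.  From a list $\sigma$ of $n\ge1$ distinct positions in $\Omega_y$,
together with their bits, make the claim $(y,\sigma,n-e)$.

The argument for this last claim is Chaitin's.  Let $i$ be the largest
position in $\sigma$.  A program for $\sigma$, followed by the $i-n$
missing bits, is a self-delimiting description of the first $i$ bits of
$\Omega_y$.  These bits give a number $\rho$ with
$\rho<\Omega_y\le\rho+2^{-i}$.  Once $\Omega_{y,s}>\rho$, no further
program of at most $i$ bits can halt on $y$, so we can find a string of
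complexity greater than $i$ given $y$.  Hence
$i\le H(\sigma|y)+i-n+O(1)$, as required.

It is now enough to bound the third entries of the claims that come from
sound programs.

\claimhead{Proof of (a).}
Let $U'$ be the oracle computer that defines $H'$.  Let $\mu$ be the
coin-tossing measure on infinite binary sequences $\omega$.  For each
$r\le s$, run $U'$ for $r$ steps, reading its program from $\omega$ and
answering oracle questions from the list of the first $r$ machines, as
they stand after $r$ steps.  Let $M_s(\omega)$ be the largest output of
these runs, or 0 if there is none.  It depends on at most $s$ bits of
$\omega$, and is nondecreasing in $s$.  Put $M=\sup_sM_s$.

If $U'$ with the correct oracle outputs $m$ on a prefix of $\omega$,
then so do all runs with large $r$, and $m\le M(\omega)<\infty$.
Therefore the set
\[
   G=\{\omega: N\le M(\omega)<\infty\}
   \qquad\mbox{has}\qquad \mu(G)\ge2^{-\beta(N)}.
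\]

Now I describe an algorithm with a parameter $t\ge1$.  It does not
depend on $N$.  For each $y$ it keeps a set $A_y$ of sequences, which at
each stage is a finite union of cylinders, and it keeps weights
$Q_t(z|y)$.  The sets start empty and the weights start at 0.  Each
halting program $p$ is allowed to {\it act\/} once.  At stage $s$ we go,
one after another, through the programs and claims found within $s$
steps.  A program $p$ that has not yet acted acts on its claim $(y,z,n)$
if
\[
   \mu\bigl(\{\omega:M_s(\omega)\ge|p|\}\setminus A_y\bigr)\ge2^{t-n}.
\]
It chooses a finite union of cylinders of measure exactly $2^{t-n}$
inside this set, adds it to $A_y$, and adds $2^{t-n}$ to $Q_t(z|y)$.

We always have $\sum_zQ_t(z|y)=\mu(A_y)\le1$.  So by the coding theorem,
a claim that is acted on has $H(z|y)\le n-t+2\log t+O(1)$.  Fix $t$ so
large that this is less than $n$.  Then every claim that is acted on is
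false, and a sound program never acts.

Let $A_y$ now denote the limiting set.  A sequence $\omega$ can be put
into these sets only by programs of at most $M(\omega)$ bits, each
acting once.  So each $\omega\in G$ lies in only finitely many $A_y$.
By dominated convergence, $\mu(G\cap A_y)\to0$.  Thus for all but
finitely many $y$,
\[
   \mu(G\setminus A_y)>2^{-\beta(N)-1}.
\]
For such a $y$, the set $\{M_s\ge N\}\setminus A_y$ has measure greater
than $2^{-\beta(N)-1}$ for all large $s$, since these sets increase to a
set containing $G\setminus A_y$.  If a sound $p$ with $|p|\le N$ had a
claim $(y,z,n)$ with $n\ge\beta(N)+t+1$, it would therefore act.  It
does not, so $R_T(y)\le\beta(N)+t+1+e$. \done

\claimhead{Proof of (b).}
For $m\ge1$ put
\[
   \alpha_m=\sup\{r:\mbox{at least $m$ inputs $y$ have }\Omega_y>r\}.
\]
These numbers lie in $[0,1]$ and decrease to a limit $\lambda$.  They
can be uniformly approximated from below, so they can be computed with
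the halting oracle.  The differences $\alpha_m-\alpha_{m+1}$ are
nonnegative and have sum at most 1.  By the coding theorem relative to
the oracle, there is an integer $e_1$ with
$\alpha_m-\alpha_{m+1}\le2^{e_1-H'(m)}$.  Summing over $m\ge N$,
\[
   \alpha_N-\lambda\le2^{e_1-\beta(N)}.
\]
Put $n=\lfloor\beta(N)\rfloor-e_1-2$, and let $r$ be the least multiple
of $2^{-n-2}$ greater than $\alpha_N$.  Then
$r-2^{-n}<\lambda$.  Consequently:
\begin{equation}\tag{4}
\begin{array}{l}
   \mbox{the set $E=\{y:\Omega_y>r\}$ has fewer than $N$ elements,}\\
   \mbox{and infinitely many $y$ have $r-2^{-n}<\Omega_y\le r$.}
\end{array}
\end{equation}
Let $T$ be $\PA$ together with the true axiom
\[
   \mbox{``at most $|E|$ inputs $y$ have $\Omega_{y,s}>r$ for some $s$'',}
\]
in which $|E|$ and $r$ are written out as numbers.  By (3) we have
$n=O(\log N)$.  So $H(T)=O(\log N)$, which is at most $N$ when $N$ is
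large.

Take one of the infinitely many $y$ in (4).  The system can verify by
computation that the members of $E$ are exceptions.  That uses up the
allowance, so it proves $\Omega_{y,s}\le r$ for all $s$.  It can also
verify $\Omega_{y,s_0}>r-2^{-n}$ for some $s_0\ge n$.  So it proves that
no program of at most $n$ bits halts on $y$ after step $s_0$, since such
a program would push the sum above $r$.

Hence $T$ proves $H(x|y)>n$ whenever this is true, and it proves the
elegance of every program of at most $n$ bits that is elegant for $y$.
One of these programs has at least $n-O(1)$ bits.  This is because
$H(0|y)=O(1)$ and $H(x+1|y)\le H(x|y)+O(1)$, uniformly in $y$, while
$H(x|y)$ is unbounded in $x$.

For the bits of $\Omega_y$ we need $r$ to be a multiple of $2^{-n}$.
This time put $n=\lfloor\beta(N)-2\log\beta(N)\rfloor-e_2$, with $e_2$ a
large constant.  Let $r$ be the least multiple of $2^{-n}$ for which
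$E=\{y:\Omega_y>r\}$ is finite.  Then $0<r\le1$, and infinitely many $y$
have $r-2^{-n}<\Omega_y\le r$.  Given $n$ and $r$, the halting oracle
can count $E$, so
\[
   H'(|E|)\le n+2\log n+O(1)<\beta(N).
\]
Every $m\ge N$ has $H'(m)\ge\beta(N)$, so $|E|<N$, and (4) holds again.
The system built as before proves $r-2^{-n}<\Omega_{y,s}\le r$ for all
$s\ge s_0$, and this fixes the first $n$ bits of $\Omega_y$. \done

The two ways of measuring what $x$ adds to $y$ thus behave differently.
By Corollary~2, no sound system proves a statement
$H(x,y)\ge H(y)+c$ for infinitely many $y$.  By Theorem~2, for each $n$
some sound system proves a statement $H(x|y)\ge n$ for infinitely many
$y$.  Still, a universal constant comes back as soon as we allow a thin
infinite set of exceptions.

\claimhead{Theorem 3.} {\it Let $g$ be any computable, nondecreasing,
unbounded function on the natural numbers.  There is a constant $C_g$
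such that, for every sound $T$, at most $g(m)+O_T(1)$ of the inputs
$y\le m$ have $R_T(y)>C_g$.}
\medskip

Number the programs $0,1,2,\ldots$, and take a parameter $t$.  Program
number $i$ acts at most once.  It does so when it has a claim $(y,z,n)$
with $n\ge t$ and $g(y)>i$, at an input $y$ that has not been used.  It
then uses $y$ and sets $Q_t(z|y)=1$.  By the coding theorem
$H(z|y)\le2\log t+O_g(1)$, which is less than $t$ for a suitable fixed
$t$.  So a sound program, number $i$ say, never acts.  Its claims with
$n\ge t$ must therefore be at the finitely many $y$ with $g(y)\le i$, or
at inputs used by other programs.  An input $y\le m$ can only be used by
a program with number less than $g(m)$, so at most $g(m)$ such inputs
are used.  Take $C_g=t+e$. \done

Theorems 2(a) and 3 apply to Chaitin's equation as well.  It is
decidable whether $\lceil2^i\Omega_{y,s}\rceil-1$ is odd.  Jones and
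Matijasevi\v{c} showed that any enumerable relation is represented by an
exponential Diophantine equation with exactly one solution when the
relation holds and none when it fails.  Following Chaitin, treat $s$ as
one more unknown.  We get an equation with parameters $y$ and $i$ that
has infinitely many solutions exactly when the $i$th bit of $\Omega_y$
is~1.  Settling $n$ cases for one $y$ gives $n$ correct bits, and that
is all the proofs used.

Several ingredients are borrowed.  Placing weight and making the
universal computer pay to answer it is a familiar tactic in algorithmic
information theory; see Andreev, and the tutorial by Bienvenu and Shen.
Letting each program act once goes back to Post's simple set.  Looking
at the inputs where the amount of halting is nearly as large as it
gets infinitely often is related to Kummer's argument about random
strings.  What makes the constant in Theorem~1 universal is the cap on
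each string, which lets the lost bets of all systems be paid for out of
the single sum $\sum_x2^{-H(x)}$.

\section*{Questions for Future Research}

\begin{itemize}

\item Does Theorem~1 hold when $H(T)$ is measured by programs that read
their bits during an unending computation?

\item Corollary~2 is about self-delimiting programs.  Does the same
inequality, with a constant error, hold for plain complexity?

\item The upper end of the interval in Theorem~1 needs a margin of about
$\log k$.  Does the lower end need a margin that grows with $k$?

\item For the bits of $\Omega_y$, Theorem~2 leaves a gap of
$2\log\beta(N)$.  What is the exact answer, and does it depend on the
computer?

\item How small can the universal constant $c$ be made for a programming
language that people actually use?

\end{itemize}

\section*{Bibliography}

{\bf Books:}

\begin{itemize}

\item
G. J. Chaitin,
{\it Algorithmic Information Theory,}
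Cambridge University Press, 1987.

\item
A. Shen, V. A. Uspensky and N. Vereshchagin,
{\it Kolmogorov Complexity and Algorithmic Randomness,}
American Mathematical Society, 2017.

\end{itemize}
{\bf Papers:}
\begin{itemize}

\item
G. J. Chaitin,
``Information-theoretic limitations of formal systems,''
{\it Journal of the ACM\/} {\bf 21} (1974), pp.\ 403--424.

\item
G. J. Chaitin,
``Incompleteness theorems for random reals,''
{\it Advances in Applied Mathematics\/} {\bf 8} (1987), pp.\ 119--146.

\item
G. J. Chaitin,
``The Berry paradox,'' arXiv, June 1994;
{\it Complexity\/} {\bf 1} (1995), pp.\ 26--30.

\item
P. Raatikainen,
``On interpreting Chaitin's incompleteness theorem,''
{\it Journal of Philosophical Logic\/} {\bf 27} (1998), pp.\ 569--586.

\item
R. Beigel, H. Buhrman, P. Fejer, L. Fortnow, P. Grabowski,
L. Longpr\'e, A. Muchnik, F. Stephan and L. Torenvliet,
``Enumerations of the Kolmogorov function,''
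{\it Journal of Symbolic Logic\/} {\bf 71} (2006), pp.\ 501--528.

\item
L. Bienvenu, A. Muchnik, A. Shen and N. Vereshchagin,
``Limit complexities revisited,''
{\it Theory of Computing Systems\/} {\bf 47} (2010), pp.\ 720--736.

\item
S. Kritchman and R. Raz,
``The surprise examination paradox and the second incompleteness
theorem,''
{\it Notices of the AMS\/} {\bf 57} (2010), pp.\ 1454--1458.

\item
L. Bienvenu, A. Romashchenko, A. Shen, A. Taveneaux and S. Vermeeren,
``The axiomatic power of Kolmogorov complexity,''
{\it Annals of Pure and Applied Logic\/} {\bf 165} (2014);
arXiv:1301.3392.

\item
M. Andreev,
``Busy beavers and Kolmogorov complexity,''
arXiv:1703.05170.

\item
S. Epstein,
``Extending Chaitin's incompleteness theorem,''
arXiv:2001.10919.

\end{itemize}
{\bf See Also:}
\begin{itemize}

\item
E. L. Post,
``Recursively enumerable sets of positive integers and their decision
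problems,''
{\it Bulletin of the AMS\/} {\bf 50} (1944), pp.\ 284--316.

\item
P. G\'acs,
``On the relation between descriptional complexity and algorithmic
probability,''
{\it Theoretical Computer Science\/} {\bf 22} (1983), pp.\ 71--93.

\item
J. P. Jones and Y. V. Matijasevi\v{c},
``Register machine proof of the theorem on exponential Diophantine
representation of enumerable sets,''
{\it Journal of Symbolic Logic\/} {\bf 49} (1984), pp.\ 818--829.

\item
M. Kummer,
``On the complexity of random strings,'' in
{\it STACS 96,} Springer-Verlag, 1996.

\item
L. Bienvenu and A. Shen,
``K-trivial, K-low and MLR-low sequences: a tutorial,''
arXiv:1407.4259.

\end{itemize}

\end{document}
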